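\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sN}{\mathsf N}
\newcommand{\sn}{\mathsf n}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Strong regularity of the filtering density]{Strong Sobolev regularity of the filtering density of partially observed jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

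\begin{abstract}
We study the conditional density of the signal in a partially observed jump diffusion with correlated noises and linearly growing coefficients, without any non-degeneracy condition. If the observation drift is bounded and the coefficients have bounded derivatives of orders $1,\dots,m+1$, then an initial density in $W^m_p$ gives a strongly cadlag $W^m_p$-valued filter, for every $p\in[1,\infty)$. Previously the filter was known to be weakly cadlag in $W^m_p$, for $p\geq2$ and under additional hypotheses. For an observation drift of linear growth the statement remains true for $p=1$. It is false for $p>1$, but becomes true again if the local $W^m_p$-norms of the initial density are summable. Examples show that $p=\infty$ must be excluded and that the main hypotheses cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and a complete probability space $(\Omega,\cF,P)$ with a filtration $(\cF_t)_{t\ge0}$ satisfying the usual conditions. Let $(W,V)$ be an $\cF_t$-Wiener process in $\R^{d_1+d'}$. Let $N_0$ and $N_1$ be independent $\cF_t$-Poisson random measures, with $\sigma$-finite characteristic measures $\nu_0$ on a separable measurable space $\fZ_0$ and $\nu_1$ on $\fZ_1=\R^{d'}\setminus\{0\}$. We write $\tilde N_i$ for the compensated measures. The signal $X$ in $\R^d$ and the observation $Y$ in $\R^{d'}$ form a cadlag adapted process $Z=(X,Y)$ such that
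\begin{equation}\label{system}
\begin{split}
dX_t&=b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t+\rho(t,Z_t)\,dV_t\\
&\quad+\int_{\fZ_0}\eta(t,Z_{t-},\fz)\,\tilde N_0(d\fz,dt)+\int_{\fZ_1}\xi(t,Z_{t-},\fz)\,\tilde N_1(d\fz,dt),\\
dY_t&=B(t,Z_t)\,dt+dV_t+\int_{\fZ_1}\fz\,\tilde N_1(d\fz,dt)
\end{split}
\end{equation}
on $[0,T]$, with jointly measurable coefficients. Let $\cF^Y_t$ be the completion of $\sigma(Y_s:s\le t)$. We ask how much of the regularity of $\pi_0$ is inherited by the filtering density
$$\pi_t=P(X_t\in dx\,|\,\cF^Y_t)/dx .$$

The filtering equations for \eqref{system} were derived by Germ and Gy\"ongy \cite{GG1}, and $L_p$-valued densities were obtained by Davie, Germ and Gy\"ongy \cite{DGG}. Our starting point is Theorem 2.1 of Germ and Gy\"ongy \cite{GG3}. It assumes that $B$ is bounded, that the coefficients and $\rho B$ have bounded derivatives in $x$ of orders $1,\dots,m+1$, and that $\E|\pi_0|^p_{W^m_p}<\infty$ for some $p\geq2$. Further conditions concern moments and the invertibility of the jump maps. The conclusion is that $\pi$ is \emph{weakly} cadlag in $W^m_p$. If the coefficients are bounded and $m\ge1$, it is strongly cadlag in $W^s_p$ for $s<m$.

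We prove that $\pi$ is \emph{strongly} cadlag in $W^m_p$ itself, for \emph{every} $p\in[1,\infty)$, with linearly growing coefficients and under weaker hypotheses (Theorem \ref{thm1}). We then remove the boundedness of $B$, so that the Kalman--Bucy model and its nonlinear perturbations are covered. In this generality $W^m_1$ is preserved, but $W^m_p$ with $p>1$ is not. What is preserved is the space of functions whose $W^m_p$-norms on unit cubes are summable (Theorem \ref{thm2}), and summability cannot be replaced by $\ell_q$-summability for any $q>1$. This and other counterexamples are collected in Theorem \ref{thm3}.

For diffusions without jumps, Sobolev regularity of $\pi$ goes back to Krylov and Rozovskii \cite{KR78} in the non-degenerate case, and to Rozovskii \cite{R80} in the degenerate case. Kurtz and Xiong \cite{KX} obtained $L_2$-valued densities for bounded Lipschitz coefficients. The general theory of degenerate linear stochastic PDEs gives, for $p\ge2$, weak continuity in $W^m_p$ and strong continuity only in larger spaces; see \cite{GGK}, and \cite{Da,GW} for equations with jumps. To our knowledge, strong continuity at the top order and the range $p<2$ are new under our hypotheses even when there are no jumps.

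Unbounded observation drifts are treated under non-degeneracy conditions by Krylov \cite{K10}. Recently Sun, Zhou and Yau \cite{SZY} allowed polynomial growth, in exponentially weighted $L_2$-spaces, for a signal with additive non-degenerate noise independent of the observation noise. For degenerate signals and independent noises, Xiong, Xu and Yang \cite{XXY} proved uniqueness of measure-valued solutions of the filtering equations when the observation drift has linear growth.

The proofs in \cite{DGG,GG3} rest on energy estimates for the Zakai equation with even $p$. We do not use that equation. Instead we transport $\pi_0$ along the stochastic flow of the signal, and then average over the unobserved noises. This is the method of stochastic characteristics \cite{KR86,Ku90}, developed for smooth equations with jumps by Leahy and Mikulevi\v cius \cite{LM15,LM16}. From \cite{LM15} we also take the idea of combining a change of variables with Sobolev embedding. The use of Jacobian bounds to compose rough coefficients with flows is familiar from \cite{CD,FLT}.

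Two further points give our results. The first is a compactness lemma which turns almost everywhere convergence of the derivatives of the flow into strong convergence of the transported densities. The second is that these derivatives are estimated under a probability measure which depends on the starting point, and under which the growth of $B$ plays no role.

Section \ref{sec2} states the results, and Section \ref{sec3} collects known facts. Section \ref{sec4} contains the deterministic estimates, which are applied in Section \ref{sec5} to equations with small jumps. The two positive theorems are proved in Section \ref{sec6}, and the counterexamples are given in Section \ref{sec7}.

We end with notation. The symbol $D^kf$ stands for the array of generalised derivatives of order $k$ in $x$, and $|D^kf|$ for its Euclidean norm. We write $|A|$ for the Lebesgue measure of $A$, and $(f,\vp)=\int f\vp\,dx$. For integers $s\geq0$, $W^s_p$ is the Sobolev space over $\R^d$; for other $s>0$ and $1<p<\infty$ it is the Bessel potential space. With the cubes $I_k=k+(0,1)^d$, we denote by $A^m_p$ the space of $f\in W^m_{p,\mathrm{loc}}$ for which
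$$|f|_{A^m_p}=\sum_{k\in\mathbb Z^d}|f|_{W^m_p(I_k)}<\infty .$$
This is a Wiener amalgam space, see \cite{FS}. We have $A^m_1=W^m_1$ and $A^m_p\subset W^m_1\cap W^m_p$. By H\"older's inequality, $f\in A^m_p$ if $\sum_{k\le m}\int(1+|x|)^q|D^kf|^p\,dx<\infty$ for some $q>d(p-1)$. ``Strongly cadlag'' means cadlag in the norm topology. The letter $N$ denotes constants, and $r$ denotes exponents depending only on $d,m,p$. Both may increase from line to line.

\section{Formulation of the main results}\label{sec2}

Let $m\ge0$ be an integer, $K$ a constant, and $\bar\eta\in L_2(\nu_0)$, $\bar\xi\in L_2(\nu_1)$ finite nonnegative functions. The conditions below are required for all $t\in[0,T]$, $z=(x,y)$ and $\fz$; bounds on derivatives are understood for almost every $x$.

\begin{assumption}\label{A1}
We have $\int|\fz|^2\,\nu_1(d\fz)\le K$ and
\begin{gather*}
|b|+|\sigma|+|\rho|+|B|+|\rho B|\le K(1+|z|),\\
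|\eta|\le K\bar\eta(\fz)(1+|z|),\qquad|\xi|\le K\bar\xi(\fz)(1+|z|).
\end{gather*}
\end{assumption}

\begin{assumption}\label{A2}
The functions $b-\rho B$, $\sigma$, $\rho$, $\eta$, $\xi$ are continuous in $x$. For $1\le k\le m$ we have $|D^kB|\le K$, and for $1\le k\le m+1$,
\begin{gather}
|D^k\sigma|+|D^k\rho|\le K,\qquad|D^k\eta|\le\bar\eta(\fz),\qquad|D^k\xi|\le\bar\xi(\fz),\notag\\
|D^k(b-\rho B)+(D^k\rho)B|\le K.\label{drift}
\end{gather}
\end{assumption}

\begin{assumption}\label{A3}
There are measurable functions $\kappa_i:\fZ_i\to[1,\infty)$ such that the maps $\Theta(x)=x+\eta(t,x,y,\fz)$ and $\Theta(x)=x+\xi(t,x,y,\fz)$ satisfy
\begin{equation}\label{compress}
|\Theta^{-1}(A)|\le\kappa|A|\quad\text{for all Borel sets }A,
\end{equation}
with $\kappa=\kappa_0(\fz)$ and $\kappa=\kappa_1(\fz)$, respectively. Moreover,
\begin{equation}\label{large}
\int_{\{\bar\eta>1/2\}}(\kappa_0+\bar\eta)^q\,d\nu_0<\infty\quad\text{for every }q\ge1 .
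\end{equation}
\end{assumption}

We take a solution of \eqref{system} as given. One exists, for instance, if the coefficients are also Lipschitz in $z$ as in \cite{GG3}.

\begin{remark}
If $B$ is bounded, then \eqref{drift} amounts to the boundedness of $D^k(b-\rho B)$. If $b$ and $B$ have bounded derivatives of orders $1,\dots,m+1$, then it amounts to the boundedness of $\rho D^kB$, and so it holds whenever $\rho$ is bounded.
\end{remark}

\begin{remark}
The hypotheses of \cite[Theorem 2.1]{GG3} imply Assumptions \ref{A1}--\ref{A3}, after multiplying $\bar\eta$ and $\bar\xi$ by a constant. We do not need its moment conditions on $X_0$ and $\pi_0$, moments of $\nu_1$ of order higher than two, the boundedness of $\bar\eta$ and $\bar\xi$, the equicontinuity of $D\eta$ and $D\xi$, or any regularity in $y$. Also, in \cite{GG3} the maps $x+\theta\eta$ and $x+\theta\xi$ are uniformly bi-Lipschitz for all $\theta\in[0,1]$. Condition \eqref{compress} concerns only $\theta=1$. It allows reflections and, for $m=0$, non-injective maps such as $x\mapsto|x|$ on the line.
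\end{remark}

\begin{theorem}\label{thm1}
Let Assumptions \ref{A1}--\ref{A3} hold and let $B$ be bounded. Let $1\le p<\infty$ and $0\le s\le m$, with $s$ an integer if $p=1$. Suppose that almost surely $\pi_0$ exists and belongs to $W^s_p$. Then there is an $\cF^Y_t$-adapted process $(\pi_t)_{t\in[0,T]}$, strongly cadlag in $W^s_p\cap L_1$, such that
$$P(X_t\in dx\,|\,\cF^Y_t)=\pi_t(x)\,dx\quad\text{(a.s.) for each }t\in[0,T].$$
Almost surely, $\pi$ is strongly continuous at every time at which $Y$ is continuous.
\end{theorem}

\begin{theorem}\label{thm2}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $B$ be Lipschitz in $x$, uniformly in $(t,y)$, but possibly unbounded. Let $1\le p<\infty$, and suppose that almost surely $\pi_0$ exists and belongs to $A^m_p$. Then the conclusions of Theorem \ref{thm1} hold with $A^m_p$ in place of $W^s_p\cap L_1$. In particular, $\pi$ is strongly cadlag in $W^m_p$.
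\end{theorem}

\begin{theorem}\label{thm3}
Let $T=1$.
\begin{enumerate}
\item[(i)] For every $m$ there is a model satisfying Assumptions \ref{A1}--\ref{A3}, with bounded $B$ and $\pi_0\in W^m_\infty$, such that $\pi_1\notin W^m_\infty$ almost surely.
\item[(ii)] For every $m$ and $1<p<\infty$ there is a model satisfying Assumptions \ref{A1}--\ref{A3}, with $B$ Lipschitz in $x$ and $\sum_k|\pi_0|^q_{W^m_p(I_k)}<\infty$ for every $q>1$, such that $\pi_1\notin W^m_p$ almost surely.
\item[(iii)] If $(m,p)\ne(0,1)$, then both theorems become false when \eqref{drift} is replaced by the boundedness of $b$, $B$ and all their derivatives in $x$.
\item[(iv)] If $m\ge1$, then both theorems become false when \eqref{drift} is required only for $k\le m$, even if $\rho=B=0$ and $D^mb$ is H\"older continuous of every order less than one.
\item[(v)] Let $1<p<\infty$, and let the signal move only at the jumps of a Poisson process $N_1$, by a fixed Lipschitz map $\Theta$, with $B=0$. If the filter stays in $L_p$ for every initial density in $L_p$, then \eqref{compress} holds for some $\kappa$.
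\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec3}

Put
$$\gamma_t=\exp\Big(-\int_0^tB(s,Z_s)\,dV_s-\tfrac12\int_0^t|B(s,Z_s)|^2\,ds\Big),\qquad\tilde V_t=V_t+\int_0^tB(s,Z_s)\,ds,$$
where all coefficients are extended by zero after time $T$. By \cite[Theorem 2.2]{GG1}, $\E\gamma_T=1$ whenever the growth bounds of Assumption \ref{A1} hold; neither regularity nor a moment condition on $Z_0$ is needed. Hence $dQ=\gamma_T\,dP$ defines a probability measure, equivalent to $P$ and equal to $P$ on $\cF_0$.

Under $Q$, the process $w=(W,\tilde V)$ is an $\cF_t$-Wiener process, and $N_0,N_1$ are $\cF_t$-Poisson measures with the same characteristic measures as before. Moreover, $\cF_0$, $w$, $N_0$, $N_1$ are independent. The jumps of $Y$ determine $N_1$. Therefore $\cF^Y_t$ is generated, up to null sets, by $Y_0$ and by $\tilde V$ and $N_1$ up to time $t$. For bounded Borel $\vp$, Bayes' formula gives
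\begin{equation}\label{bayes}
\E(\vp(X_t)|\cF^Y_t)=\frac{\mu_t(\vp)}{\mu_t(1)},\qquad
\mu_t(\vp)=\E_Q(\gamma_t^{-1}\vp(X_t)|\cF^Y_t)=\E_Q(\gamma_t^{-1}\vp(X_t)|\cF^Y_T).
\end{equation}
The last equality holds because the increments of $Y$ after $t$ are independent of $\cF_t$ under $Q$.

Next let $(\cG_t)$ be a filtration satisfying the usual conditions. Let $w$ be a $\cG_t$-Wiener process and $\sN$ a $\cG_t$-Poisson measure with characteristic measure $\nu$. For predictable random fields $a$, $\Sigma$, $\zeta$ consider the equation
\begin{equation}\label{sde}
dX_t=a_t(X_t)\,dt+\Sigma_t(X_t)\,dw_t+\int\zeta_t(X_{t-},\fz)\,\tilde\sN(d\fz,dt).
\end{equation}
We use the following special case of \cite[Theorem 2.1]{LM15}; see also \cite{Ku04}.

\begin{theorem}\label{flow}
Let $\bar\zeta\in L_2(\nu)$ be bounded. Assume that $a$, $\Sigma$ and $\zeta/\bar\zeta$ are smooth in $x$, that their values at $x=0$ and their derivatives of each order $k\ge1$ are uniformly bounded, and that $|D\zeta|\le1/2$. Then the solution $X_t(x)$ of \eqref{sde} with $X_0=x$ has a version for which, almost surely, $X_t(\cdot)$ is a smooth diffeomorphism of $\R^d$ for all $t\in[0,T]$, and $t\mapsto X_t(\cdot)$ is cadlag in $C^k_{\mathrm{loc}}$ for every $k$.
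\end{theorem}

As usual, the derivatives of this flow satisfy the equations obtained by differentiating \eqref{sde}.

For a nonnegative right-continuous adapted process $f$, stopping at the first passage above $M$ on finite grids gives
\begin{equation}\label{max}
Q\Big(\sup_{t\le T}f_t>M\Big)\le M^{-1}\sup_\tau\E_Qf_\tau .
\end{equation}
Here $\tau\le T$ ranges over stopping times, and those with finitely many values suffice. For a separable Banach space $\X$, let $\D$ be the space of $\cG_t$-adapted strongly cadlag $\X$-valued processes $v$ on $[0,T]$ for which the family $(|v_\tau|_\X)_\tau$ is uniformly integrable. We give it the norm
$$|v|_\D=\sup_\tau\E_Q|v_\tau|_\X .$$
By \eqref{max} and Fatou's lemma, $\D$ is complete, and convergence in $\D$ implies uniform convergence in probability. By uniform integrability, for $v\in\D$,
\begin{equation}\label{trunc}
v^M:=v\min(1,M/|v|_\X)\to v\quad\text{in $\D$ as }M\to\infty .
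\end{equation}

\section{Sobolev estimates}\label{sec4}

This section is deterministic, and $1\le p<\infty$. Let $\Phi$ be a $C^1$-diffeomorphism of $\R^d$ with locally bounded derivatives up to order $m+1$, and let $\Lambda$ be a smooth positive function. Put
$$J=|\det D\Phi|,\qquad\cT\psi=(\Lambda\psi/J)\circ\Phi^{-1},\qquad\text{so that}\quad(\cT\psi,\vp)=\int\psi\Lambda\,\vp(\Phi)\,dx .$$
Let $\lambda$ be either the constant $1$ or the function $\Lambda$, and set
\begin{equation}\label{Gamma}
\Gamma=1+|(D\Phi)^{-1}|+\sum_{k=1}^{m+1}|D^k\Phi|+\sum_{k=1}^m|D^k\log\Lambda|+|D\log\lambda|+\Lambda/\lambda .
\end{equation}
We write $[\psi]_k=\sum_{|\beta|\le k}|D^\beta\psi|$. For $\psi\in C_0^\infty$, we denote by $U$ an open ball such that $\psi$ is supported in the concentric ball whose radius is smaller by one.

\begin{lemma}\label{Lest}
For $\psi\in C_0^\infty$ the following hold with $N=N(d,m,p)$.
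\begin{enumerate}
\item[(i)] If $\lambda=1$, then $|\cT\psi|^p_{W^k_p}\le N\int\Gamma^r[\psi]_k^p\,dx$ for $0\le k\le m$.
\item[(ii)] For either choice of $\lambda$,
$$|\cT\psi|_{A^m_p}\le N\Big(\int_U\lambda\Gamma^r\,dx\Big)^{1-1/p}\Big(\int\lambda\Gamma^r[\psi]_m^p\,dx\Big)^{1/p}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(Df)\circ\Phi=D(f\circ\Phi)(D\Phi)^{-1}$ and
$$D_i\log J=\operatorname{tr}\big((D\Phi)^{-1}D_iD\Phi\big),\qquad D_i(D\Phi)^{-1}=-(D\Phi)^{-1}(D_iD\Phi)(D\Phi)^{-1}.$$
Induction on $|\alpha|\le m$ therefore gives, almost everywhere,
\begin{equation}\label{chain}
(D^\alpha\cT\psi)\circ\Phi=\lambda G^\alpha,\qquad G^\alpha=\frac{\Lambda}{\lambda J}\sum_{|\beta|\le|\alpha|}P^{\alpha\beta}D^\beta\psi .
\end{equation}
Here $P^{\alpha\beta}$ is a universal polynomial in the entries of $(D\Phi)^{-1}$, $D^k\Phi$ ($2\le k\le m+1$) and $D^k\log\Lambda$ ($1\le k\le m$). Since $J+1/J\le N\Gamma^d$, we get $|G^\alpha|\le N\Gamma^r[\psi]_{|\alpha|}$. A change of variables proves (i).

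For (ii), take $\chi\in C_0^\infty(U)$ with $0\le\chi\le1$, $|D\chi|\le N$ and $\chi=1$ on the support of $\psi$. Let $q=d+1$ and $\theta=(\chi\lambda^{1/q})\circ\Phi^{-1}$. By Morrey's inequality on each cube and a change of variables,
$$\sum_k\sup_{I_k}\theta^q\le N|\theta|^q_{W^1_q}\le N\int_U\lambda\Gamma^r\,dx .$$
By \eqref{chain}, $|D^\alpha\cT\psi|^p\le\theta^{q(p-1)}F$ with $F=(\lambda|G^\alpha|^p)\circ\Phi^{-1}$. H\"older's inequality for sums now gives
$$\sum_k|D^\alpha\cT\psi|_{L_p(I_k)}\le\Big(\sum_k\sup_{I_k}\theta^q\Big)^{1-1/p}\Big(\int F\,dy\Big)^{1/p}.$$
Finally, $\int F\,dy\le N\int\lambda\Gamma^r[\psi]_m^p\,dx$.
\end{proof}

The next lemma is the source of strong continuity. The limiting map in it is not assumed to be continuous or invertible.

\begin{lemma}\label{Lcomp}
There is $r_0=r_0(d,m,p)$ with the following property. Let $\psi\in C_0^\infty$. Let $(\Phi_j,\Lambda_j,\lambda_j)_{j\ge1}$ be smooth triples as above, with the same choice of $\lambda_j$ for all $j$, such that
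\begin{equation}\label{bdd}
\sup_j\int_U\lambda_j\Gamma_j^{r_0}\,dx<\infty .
\end{equation}
Assume that $(D\Phi_j)^{-1}$, $D^k\Phi_j$ $(0\le k\le m+1)$ and $D^k\log\Lambda_j$ $(0\le k\le m)$ converge to finite limits almost everywhere in $U$. Write $\Phi=\lim\Phi_j$ and $\Lambda=\lim\Lambda_j$. Then $\cT_j\psi$ converges in $A^m_p$, and its limit $v$ satisfies
\begin{equation}\label{weak}
(v,\vp)=\int\psi\Lambda\,\vp(\Phi)\,dx\quad\text{for bounded Borel }\vp .
\end{equation}
\end{lemma}

\begin{proof}
Morrey's inequality for $\lambda_j^{1/(d+1)}$ on $U$, together with \eqref{bdd}, shows that $\sup_j\sup_U\lambda_j<\infty$. Consequently,
\begin{equation}\label{L2}
\lambda_j\Gamma_j^{r_0/2}\ \text{ is bounded in }L_2(U).
\end{equation}
We take $r_0$ so large that all the integrands below are dominated by constant multiples of these functions. We may then pass to almost everywhere limits under the integrals, by Vitali's theorem. In particular, $(\cT_j\psi,\vp)$ converges to the right-hand side of \eqref{weak} for bounded continuous $\vp$.

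Fix $|\alpha|\le m$. By \eqref{chain},
$$f_j:=D^\alpha\cT_j\psi=(\lambda_jG_j)\circ\Phi_j^{-1},$$
where $G_j$ vanishes outside $U$. The functions $G_j$, $\lambda_j$, $J_j$ converge almost everywhere in $U$, to $G$, $\lambda$, $J$, say, and $\lambda(1+|G|)J\in L_1(U)$. Given $\varepsilon>0$, choose $\phi\in C_0^\infty(U)$ with $\int_U\lambda|G-\phi|J\,dx<\varepsilon$, and put $\theta_j=(\lambda_j\phi)\circ\Phi_j^{-1}$. Then
$$|f_j-\theta_j|_{L_1}=\int_U\lambda_j|G_j-\phi|J_j\,dx<\varepsilon\quad\text{for large }j .$$
By the chain rule, $|\theta_j|_{W^1_1}\le N_\phi\int_U\lambda_j\Gamma_j^r\,dx$, which is bounded. By \eqref{L2},
$$\int_{|y|>M}|\theta_j|\,dy\le N_\phi\,\big|\{x\in U:\sup_i|\Phi_i(x)|>M\}\big|^{1/2},$$
which tends to zero as $M\to\infty$, uniformly in $j$. By the Rellich--Kondrachov theorem, $(\theta_j)$ is relatively compact in $L_1$. As $\varepsilon$ is arbitrary, so is $(f_j)$.

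Thus $(\cT_j\psi)$ is relatively compact in $W^m_1$. Every limit point satisfies \eqref{weak} for bounded continuous $\vp$, and hence for bounded Borel $\vp$. So the sequence converges in $W^m_1$. By Lemma \ref{Lest}(ii) with $2p$ in place of $p$, it is bounded in $A^m_{2p}$. H\"older's inequality, first on each cube and then for the sum, gives
$$|f|_{A^m_p}\le N|f|_{W^m_1}^{\vartheta}|f|_{A^m_{2p}}^{1-\vartheta},\qquad\vartheta=\frac1{2p-1}.$$
Hence the sequence is Cauchy in $A^m_p$.
\end{proof}

From now on $\X$ is either $W^s_p\cap L_1$, with $s$ as in Theorem \ref{thm1}, or $A^m_p$. In both cases $C_0^\infty$ is dense in $\X$, and $A^m_p\subset\X\subset L_1$ continuously. We fix a partition of unity $(\chi_k)_{k\in\mathbb Z^d}$ consisting of the integer translates of one function in $C_0^\infty$. Then
\begin{equation}\label{partition}
\sum_k|\chi_k\psi|_{W^m_p}\le N|\psi|_{A^m_p}.
\end{equation}

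\begin{lemma}\label{Ljump}
Let $\Theta(x)=x+\zeta(x)$ be continuous, with $|D^k\zeta|\le c$ for $1\le k\le m+1$. Suppose that \eqref{compress} holds with some $\kappa\ge1$. Then for $f\in\X$ the image of the measure $f\,dx$ under $\Theta$ has a density $\Theta_\#f$, and
$$|\Theta_\#f|_\X\le N(\kappa+c)^r|f|_\X .$$
\end{lemma}

\begin{proof}
By \eqref{compress} the image measure is absolutely continuous, and $\Theta_\#$ is a contraction in $L_1$. Also $|\vp\circ\Theta|_{L_q}\le\kappa^{1/q}|\vp|_{L_q}$ for $1\le q\le\infty$. By duality, the norm of $\Theta_\#$ in $L_p$ is at most $\kappa$.

If $m\ge1$, then $\Theta$ is $C^1$. Applying \eqref{compress} to the images of small balls gives $|\det D\Theta|\ge1/\kappa$. Hence $|(D\Theta)^{-1}|\le N\kappa(1+c)^{d-1}$, and $\Theta$ is a diffeomorphism by Hadamard's global inverse function theorem. Lemma \ref{Lest}(i) with $\Lambda=1$ bounds the norm of $\Theta_\#$ in $W^k_p$, $k\le m$, by $N(\kappa+c)^r$. Complex interpolation gives the same bound in $W^s_p$.

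For any $m$, the support of $\Theta_\#(\chi_kf)$ meets at most $N(1+c)^d$ unit cubes. Hence the bound in $A^m_p$ follows from that in $W^m_p$ and \eqref{partition}.
\end{proof}

\section{The equation with small jumps}\label{sec5}

We consider \eqref{sde} under a probability measure $Q$, together with
\begin{equation}\label{Lambda}
\Lambda_t=\exp\Big(\int_0^th_s(X_s)\,dw_s-\tfrac12\int_0^t|h_s(X_s)|^2\,ds\Big),
\end{equation}
where $h$ is a predictable random field. We assume that $a$, $\Sigma$, $\zeta$ are continuous in $x$. We also assume that, for constants $K$ and $R\ge1$ and a function $0\le\bar\zeta\le1/2$ with $\int\bar\zeta^2\,d\nu\le K$,
\begin{equation}\label{H}
\begin{gathered}
|a|+|\Sigma|+|h|+|\Sigma h|\le K(R+|x|),\qquad|\zeta|\le K\bar\zeta\,(R+|x|),\\
|D^ka+(D^k\Sigma)h|+|D^k\Sigma|\le K,\qquad|D^k\zeta|\le\bar\zeta\qquad(1\le k\le m+1),\\
|D^kh|\le K\qquad(1\le k\le m).
\end{gathered}
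\end{equation}
There are two cases.
\begin{itemize}
\item[] \emph{Case I:} $|h|\le K$, and $\X=W^s_p\cap L_1$.
\item[] \emph{Case II:} $h$ is $K$-Lipschitz in $x$, and $\X=A^m_p$.
\end{itemize}
The coefficients of \eqref{sde} are locally Lipschitz and grow linearly, so the equation has a unique solution for every initial value. Unless indicated otherwise, constants $N$ depend only on $K$, $T$, $m$, $p$, $s$ and the dimensions.

Take $\chi\in C_0^\infty$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Put $\chi^n(x)=\chi(x/n)$, and let $k_n\geq0$ be standard mollifiers supported in $\{|x|\le1/n\}$. For $n\ge R$ define
$$a^n=(\chi^na)*k_n,\qquad h^n=(\chi^nh)*k_n,\qquad\Sigma^n=\Sigma*k_n,\qquad\zeta^n=\zeta*k_n .$$
Let $g^n=0$ in Case I and $g^n=h^n$ in Case II. We claim that
\begin{equation}\label{Hn}
\begin{gathered}
|a^n|+|\Sigma^n|+|h^n|+|\Sigma^ng^n|\le N(R+|x|),\qquad|Dg^n|+|h^n-g^n|\le N,\\
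|D^ka^n+(D^k\Sigma^n)g^n|+|D^k\Sigma^n|\le N,\qquad|D^k\zeta^n|\le\bar\zeta\qquad(1\le k\le m+1),\\
|D^kh^n|\le N\qquad(1\le k\le m).
\end{gathered}
\end{equation}

Indeed, \eqref{H} gives $|D^ka|\le N(R+|x|)$ for $0\le k\le m+1$. The derivatives of $\chi^n$ are bounded by $N/n$ and vanish for $|x|\ge2n$. By Leibniz' rule, $D^k(\chi^na)+(D^k\Sigma)\chi^nh$ is bounded by $N$ for $1\le k\le m+1$, and so is $D^k(\chi^nh)$ for $1\le k\le m$. In Case I the claim follows at once. In Case II the function $\chi^nh$ is $N$-Lipschitz, so that
$$|(f\chi^nh)*k_n-(f*k_n)h^n|(x)\le N\sup_{|x'-x|\le1}|f(x')| .$$
Taking $f=\Sigma$ and $f=D^k\Sigma$ completes the proof of \eqref{Hn}.

Let $X^n_t(x)$ and $\Lambda^n_t(x)$ be given by \eqref{sde} and \eqref{Lambda} with these coefficients and with $X^n_0=x$. Theorem \ref{flow} applies to the equation for $(X^n,\log\Lambda^n)$ in $\R^{d+1}$. So we may assume that $X^n_t$ is a smooth diffeomorphism, that $\Lambda^n_t$ is smooth, and that both are cadlag in $C^k_{\mathrm{loc}}$ for all $k$. Put $\lambda^n=1$ in Case I and $\lambda^n=\Lambda^n$ in Case II. Let $J^n_t$, $\Gamma^n_t$, $\cT^n_t$ be the objects of Section \ref{sec4} for the triple $(X^n_t,\Lambda^n_t,\lambda^n_t)$.

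\begin{lemma}\label{Lmom}
For all $n\ge R$, $x\in\R^d$, $q\ge1$ and stopping times $\tau\le T$,
\begin{gather}
\E_Q\lambda^n_\tau(x)\Gamma^n_\tau(x)^q\le\E_Q\lambda^n_T(x)\sup_{t\le T}\Gamma^n_t(x)^q\le N_q,\label{mom}\\
\E_Q\lambda^n_\tau(x)|\log\lambda^n_\tau(x)|\le N(R+|x|)^2.\label{ent}
\end{gather}
The constant $N_q$ depends only on $q$ and the parameters of $N$.
\end{lemma}

\begin{proof}
We drop the index $n$. Since $g$ is bounded, $\lambda(x)$ is a martingale, which gives the first inequality in \eqref{mom}. Under the probability measure $dQ^x=\lambda_T(x)\,dQ$, the process $w^x_t=w_t-\int_0^tg_s(X_s(x))\,ds$ is a Wiener process, and $\sN$ keeps its compensator. For $1\le|\alpha|\le m+1$ the chain rule gives
\begin{equation}\label{jets}
d\,D^\alpha X_t=\sum_{k=1}^{|\alpha|}dH^k_t\,\Pi^{\alpha k}_{t-}.
\end{equation}
Here $\Pi^{\alpha1}=D^\alpha X$, the $\Pi^{\alpha k}$ with $k\ge2$ are universal polynomials in the $D^\beta X$ with $1\le|\beta|<|\alpha|$, and
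\begin{align*}
dH^k&=D^ka(X)\,dt+D^k\Sigma(X)\,dw+\int D^k\zeta(X_-,\fz)\,\tilde\sN(d\fz,dt)\\
&=\big(D^ka+(D^k\Sigma)g\big)(X)\,dt+D^k\Sigma(X)\,dw^x+\int D^k\zeta(X_-,\fz)\,\tilde\sN(d\fz,dt).
\end{align*}
By \eqref{Hn}, the drift and diffusion coefficients in the last line are bounded by $N$, and the jump coefficient by $\bar\zeta$. Also $\int\bar\zeta^q\,d\nu\le K$ for $q\ge2$. The Burkholder--Davis--Gundy inequality for jump integrals (see \cite{Ku04}), Gronwall's lemma and induction on $|\alpha|$ bound all moments of $\sup_t|D^\alpha X_t|$ under $Q^x$, uniformly in $x$ and $n$.

By It\^o's formula, $(DX)^{-1}$ solves a linear equation of the same kind. Indeed, since $|D\zeta|\le1/2$,
$$|(I+D\zeta)^{-1}-I|\le N\bar\zeta,\qquad|(I+D\zeta)^{-1}-I+D\zeta|\le N\bar\zeta^2 .$$
So the moments of $\sup_t|(DX_t)^{-1}|$ are bounded too.

Write $h_\alpha=D^\alpha_x[h(X(x))]$. For $\alpha\ne0$,
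$$d\,D^\alpha\log\Lambda=h_\alpha\,dw^x+\Big(h_\alpha\cdot(g-h)(X)-\tfrac12\sum_{0<\beta<\alpha}\tbinom\alpha\beta h_\beta\cdot h_{\alpha-\beta}\Big)dt .$$
The factor $g-h$ is bounded, and the $h_\beta$ with $\beta\neq0$ contain only derivatives of $h$ of positive order. This bounds the moments of $\sup_t|D^\alpha\log\Lambda_t|$ for $1\le|\alpha|\le m$, and in Case II also for $|\alpha|=1$ when $m=0$. Finally, $\Lambda/\lambda$ equals $1$ in Case II, and in Case I it is an exponential martingale with integrand bounded by $K$. This proves \eqref{mom}.

Under $Q^x$ the drift of $X$ is $a+\Sigma g$, which grows linearly. Hence $\E_{Q^x}\sup_t|X_t|^2\le N(R+|x|)^2$. Since
$$\log\lambda_\tau=\int_0^\tau g(X)\,dw^x+\tfrac12\int_0^\tau|g(X)|^2\,dt,$$
we obtain \eqref{ent}.
\end{proof}

Let $\cG=\cG_\infty$, and let $\varrho\leq1$ be the standard Gaussian density on $\R^d$. On $\Omega\times\R^d$ we use the measure $\bar Q=Q|_\cG\otimes\varrho\,dx$ and the usual augmentation of the filtration $\cG_t\otimes\mathcal B(\R^d)$. Let $(X,\Lambda)$ be given on this space by \eqref{sde} and \eqref{Lambda}, with $X_0(\omega,x)=x$. We regard $(X^n,\Lambda^n)$ as processes on the same space.

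\begin{lemma}\label{Lconv}
The processes $(DX^n)^{-1}$, $D^kX^n$ $(0\le k\le m+1)$ and $D^k\log\Lambda^n$ $(0\le k\le m)$ converge in $\bar Q$-probability, uniformly in $t\in[0,T]$. The limits of $X^n$ and $\Lambda^n$ are $X$ and $\Lambda$.
\end{lemma}

\begin{proof}
The coefficients $a^n$, $\Sigma^n$, $\zeta^n/\bar\zeta$ grow linearly and are locally Lipschitz, uniformly in $n$, and they converge locally uniformly in $x$. By stopping and Gronwall's lemma, $X^n\to X$ uniformly in probability. It follows from \eqref{Hn} that $\log\lambda^n_T$ is bounded in probability. By \eqref{mom}, so is $\sup_t\Gamma^n_t$. Therefore the events
$$E^n_M=\Big\{\sup_{t\le T}\big(|X^n_t|+1/J^n_t\big)\le M\Big\}$$
satisfy $\inf_n\bar Q(E^n_M)\to1$ as $M\to\infty$.

Let $F^n$ be one of $D^ka^n$, $D^k\Sigma^n$ $(1\le k\le m+1)$ or $D^kh^n$ $(0\le k\le m)$. Then $|F^n|\le N(R+|x|)$, and for each $(\omega,t)$ the sequence $F^n$ converges in $L_{1,\mathrm{loc}}$. The change of variables $y=X^n_t(x)$ gives
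$$\E_{\bar Q}\mathbf 1_{E^n_M}\int_0^T|F^n_t-F^l_t|(X^n_t)\,dt\le M\,\E_Q\int_0^T\!\!\int_{|y|\le M}|F^n_t-F^l_t|\,dy\,dt .$$
The right-hand side tends to zero as $n,l\to\infty$. Hence $(F^n-F^l)(X^n)\to0$ in $\bar Q\otimes dt$-measure as $n,l\to\infty$. For fixed $l$ the function $F^l$ is Lipschitz, so $F^l(X^n)\to F^l(X)$ in measure as $n\to\infty$. These two facts show that
\begin{equation}\label{Fconv}
F^n(X^n)\text{ and }F^n(X)\text{ converge in measure, to the same limit.}
\end{equation}
Because of the growth bound, the convergence also holds in $L_2([0,T])$, in probability. The same argument applies to $F^n=D^k\zeta^n/\bar\zeta$, with the finite measure $dt\otimes\bar\zeta^2\nu$ in place of $dt$.

We now use induction on $|\alpha|$ in \eqref{jets}, written in terms of $w$. This is a linear equation for $D^\alpha X^n$. Its coefficients and free terms converge in probability in $L_2(dt)$, and in $L_2(dt\otimes\nu)$ for the jump terms. Its coefficients are bounded uniformly in $n$ (by $\bar\zeta$ for the jump term) until $X^n$ leaves a given ball.

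The difference between $D^\alpha X^n$ and the solution of the limiting linear equation solves an equation with the same coefficients, and with free terms whose $L_2$-norms tend to zero in probability. Stop when $X^n$ leaves a large ball or when these norms reach $1$. Gronwall's lemma then shows that the difference tends to zero uniformly in probability.

The convergence of $(DX^n)^{-1}$ follows, since $\sup_t|(DX^n_t)^{-1}|$ is bounded in probability. The processes $D^k\log\Lambda^n$, $k\le m$, are sums of integrals whose integrands converge, so they converge too.

It remains to identify the limit of $\Lambda^n$; in Case I the function $h$ may be discontinuous. We have $J^n\to J>0$. Apply Fatou's lemma along a subsequence to the identity $\int\vp(X^n_t)J^n_t\,dx=\int\vp\,dy$, where $\vp\ge0$ is continuous with compact support. We see that, almost surely for all $t$, the image of $J_t\,dx$ under $X_t$ is dominated by Lebesgue measure. Thus preimages of null sets under $X_t$ are null. Since $h^n_t\to h_t$ almost everywhere, the limit in \eqref{Fconv} for $F^n=h^n$ is $h(X)$. Hence $\Lambda^n\to\Lambda$.
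\end{proof}

\begin{proposition}\label{Pmain}
There is a linear operator $S:L_1(\Omega,\cG_0;\X)\to\D$ with the following properties.
\begin{enumerate}
\item[(i)] $\E_Q(|S_\tau\psi|_\X\,|\,\cG_0)\le N|\psi|_\X$ for all stopping times $\tau\le T$. Almost surely, $S\psi$ is continuous at every time at which $\sN$ has no atom.
\item[(ii)] Let $\hat\cF_t\supset\cG_t$ be a filtration satisfying the usual conditions, for which $w$ and $\sN$ remain a Wiener process and a Poisson measure. Let $X'_0$ and $\Lambda'_0>0$ be $\hat\cF_0$-measurable, and suppose that
$$\E_Q(\Lambda'_0\vp(X'_0)\,|\,\cG)=(\psi,\vp)\quad\text{for bounded Borel }\vp .$$
Let $X'$ solve \eqref{sde} with initial value $X'_0$, and let $\Lambda'/\Lambda'_0$ be the corresponding exponential \eqref{Lambda}. Then, for $\cG_t$-stopping times $\tau\le T$,
$$\E_Q(\Lambda'_\tau\vp(X'_\tau)\,|\,\cG)=(S_\tau\psi,\vp).$$
\end{enumerate}
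\end{proposition}

\begin{proof}
\textbf{Step I: construction.} Let $\psi\in C_0^\infty$ be nonrandom, and put $v^n_t=\cT^n_t\psi$. After passing to a subsequence, we may assume that for almost every $\omega$ the convergence in Lemma \ref{Lconv} holds for almost every $x$, uniformly in $t$. Set
$$\Xi^n=\sup_{t\le T}\int_U\lambda^n_t(\Gamma^n_t)^{r_0}\,dx .$$
By \eqref{max} and \eqref{mom}, $Q(\Xi^n>M)\le N|U|/M$. In particular, $\liminf_n\Xi^n<\infty$ almost surely.

Fix an $\omega$ with these properties, and a subsequence along which $\Xi^n(\omega)$ is bounded. By Lemma \ref{Lcomp}, for every $t$ the functions $v^n_t$ converge in $A^m_p$ along this subsequence. The limit $v_t$ satisfies
\begin{equation}\label{rep}
(v_t,\vp)=\int\psi(x)\Lambda_t(x)\vp(X_t(x))\,dx .
\end{equation}
Thus $v$ does not depend on the subsequence. It is adapted, since $A^m_p$ is separable.

Let $t_j\to t$, with either $t_j>t$ for all $j$ or $t_j<t$ for all $j$. Choose $n_j\to\infty$ in the subsequence so that $|v^{n_j}_{t_j}-v_{t_j}|_{A^m_p}<1/j$. The processes in Lemma \ref{Lconv} converge uniformly in time to cadlag limits. Hence Lemma \ref{Lcomp} applies to $(X^{n_j}_{t_j},\Lambda^{n_j}_{t_j},\lambda^{n_j}_{t_j})$.

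It follows that $v_{t_j}$ converges in $A^m_p$. In the first case the limit is $v_t$. In the second case it is the function given by \eqref{rep} with $X_{t-}$ in place of $X_t$. So $v$ is strongly cadlag in $A^m_p$, and continuous where $\sN$ has no atom.

The same argument shows that $\mathbf 1_{\{\Xi^n\le M\}}|v^n_\tau-v_\tau|_{A^m_p}\to0$ almost surely, for every $M$ and every stopping time $\tau$. Therefore
\begin{equation}\label{prob}
v^n_\tau\to v_\tau\quad\text{in $\X$, in probability.}
\end{equation}

\textbf{Step II: estimates.} In Case I, Lemma \ref{Lest}(i) and \eqref{mom} show that $\psi\mapsto\cT^n_\tau\psi$ has norm at most $N$ from $W^k_p$ to $L_p(\Omega;W^k_p)$, for $k=0,\dots,m$. By complex interpolation the same holds for $W^s_p$. Moreover,
$$\E_Q|v^n_\tau|_{L_1}\le\int|\psi|\,\E_Q\Lambda^n_\tau\,dx=|\psi|_{L_1}.$$

In Case II we apply Lemma \ref{Lest}(ii) to $\chi_k\psi$, with balls of a fixed radius. H\"older's inequality on $\Omega$ and \eqref{mom} give
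$$\E_Q|\cT^n_\tau(\chi_k\psi)|_{A^m_p}\le N|\chi_k\psi|_{W^m_p},$$
and we sum over $k$ using \eqref{partition}.

In both cases, \eqref{prob} and Fatou's lemma yield $\E_Q|v_\tau|_\X\le N|\psi|_\X$. The argument applies equally to $Q(\cdot\,|A)$ for $A\in\cG_0$, with the same constants. This gives the conditional estimate in (i).

Next let $A$ be any event, and let $M>1$. By Lemma \ref{Lest}(ii), the Cauchy--Schwarz inequality, \eqref{mom} and \eqref{ent},
$$\E_Q\mathbf 1_A|v^n_\tau|_\X\le N'\Big(\int_U\E_Q\mathbf 1_A\lambda^n_\tau\,dx\Big)^{1/2}\le N'\Big(MQ(A)+\frac1{\log M}\Big)^{1/2}.$$
Here $N'$ depends on $\psi$ and $R$, but not on $n$, $\tau$, $A$ or $M$. By Fatou's lemma the same bound holds for $v_\tau$. Hence $v\in\D$, and we set $S\psi=v$.

For $\psi=\sum_i\mathbf 1_{A_i}\psi_i$, with finitely many disjoint $A_i\in\cG_0$ and $\psi_i\in C_0^\infty$, put $S\psi=\sum_i\mathbf 1_{A_i}S\psi_i$. Such $\psi$ are dense in $L_1(\Omega,\cG_0;\X)$, and $|S\psi|_\D\le N\E_Q|\psi|_\X$. Hence $S$ extends by continuity, and (i) is preserved. Since $\Lambda$ is a positive local martingale, $\E_Q\int|\psi|\Lambda_\tau\,dx\le\E_Q|\psi|_{L_1}$. So \eqref{rep} is preserved too, at every stopping time.

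\textbf{Step III: proof of (ii).} Let $\iota(\omega)=(\omega,X'_0(\omega))$. By a monotone class argument,
\begin{equation}\label{iota}
\E_Q(\Lambda'_0\,F\circ\iota\,|\,\cG)=\int F(\cdot,x)\psi(x)\,dx
\end{equation}
for nonnegative $\cG\otimes\mathcal B(\R^d)$-measurable $F$. Since $\Lambda'_0>0$, the law of $\iota$ is absolutely continuous with respect to $\bar Q$. Thus composition with $\iota$ preserves null sets and convergence in probability.

Composition with $\iota$ also takes predictable integrands to $\hat\cF_t$-predictable ones. It commutes with stochastic integration for elementary integrands, and hence for all integrands. Consequently $X\circ\iota$ solves \eqref{sde} with initial value $X'_0$. By uniqueness, $X'=X\circ\iota$ and $\Lambda'=\Lambda'_0\,\Lambda\circ\iota$. It remains to take $F=\Lambda_\tau\vp(X_\tau)$ in \eqref{iota}, with $\vp\ge0$, and to use \eqref{rep}.
\end{proof}

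\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

Let $\X=W^s_p\cap L_1$ for Theorem \ref{thm1}, and $\X=A^m_p$ for Theorem \ref{thm2}. We work under the measure $Q$ of Section \ref{sec3}.

\textbf{Step I: separating the large jumps.} Fix an integer $R\ge1$, and put $\theta=T\wedge\inf\{t:|Y_t|>R\}$. Evaluate the coefficients at $(t,x,Y_{t-})$ and multiply them by $\mathbf 1_{\{t\le\theta\}}$. Until Step IV, $X$ and $\gamma$ denote the processes stopped at $\theta$.

On the disjoint union of $\fZ_0$ and $\fZ_1$, let $(\sN,\nu,\zeta,\bar\zeta,\kappa)$ be equal to $(N_0,\nu_0,\eta,\bar\eta,\kappa_0)$ on $\fZ_0$ and to $(N_1,\nu_1,\xi,\bar\xi,\kappa_1)$ on $\fZ_1$. Call a mark $\fz$ \emph{large} if $\bar\zeta(\fz)>1/2$, and \emph{small} otherwise. The function $1+\bar\zeta$ is $\nu$-integrable over the large marks. Put
$$a=b-\rho B-\int_{\{\bar\zeta>1/2\}}\zeta\,d\nu,\qquad\Sigma=(\sigma,\rho),\qquad h=(0,B).$$
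These coefficients, with $\zeta$ restricted to the small marks, satisfy \eqref{H} with a constant $K$ independent of $R$. We are in Case I for Theorem \ref{thm1} and in Case II for Theorem \ref{thm2}.

Let $(T_i,\fz_i)$, $1\le i\le\sn$, be the atoms of $\sN$ in $(0,T]$ with large marks, in increasing order of time. Put $T_0=0$, and $T_i=T$ for $i>\sn$. Between these times $X$ solves \eqref{sde}, driven by $w=(W,\tilde V)$ and the small marks. For $1\le i\le\sn$,
$$X_{T_i}=\Theta_i(X_{T_i-}),\qquad\Theta_i(x)=x+\zeta_{T_i}(x,\fz_i).$$
Moreover, $\gamma^{-1}$ is the exponential \eqref{Lambda}.

Let $\mathcal N$ be the $\sigma$-algebra generated by all the $(T_i,\fz_i)$, $i\le\sn$. Let $\hat\cF_t$ be the usual augmentation of $\cF_t\vee\mathcal N$. Let $\cG_t$ be the usual augmentation of the filtration generated by $Y_0$, $\mathcal N$, and by $w$ and $\sN$ up to time $t$. For both filtrations, $w$ is a Wiener process and the restriction of $\sN$ to the small marks is a Poisson measure. The coefficients are $\cG_t$-predictable, and by independence
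\begin{equation}\label{start}
\E_Q(\vp(X_0)\,|\,\cG)=(\pi_0,\vp).
\end{equation}

\textbf{Step II: conditioning on all the noises.} Let $\varkappa=N(\kappa+\bar\zeta)^r$ be the product of the constants in Lemma \ref{Ljump} and Proposition \ref{Pmain}(i). Put
$$c=(1+|\pi_0|_\X)\prod_{i\le\sn,\ \fz_i\in\fZ_1}(1+\varkappa(\fz_i)),\qquad\psi_0=\pi_0/c .$$
The random variable $c$ is finite, and it is measurable with respect to both $\cG_0$ and $\cF^Y_T$.

We construct inductively, on $\Omega_i=\{\sn\ge i\}\in\cG_0$, integrable $\cG_{T_i}$-measurable $\X$-valued random variables $\psi_i$ such that
\begin{equation}\label{ind}
\E_Q(c^{-1}\gamma^{-1}_{T_i}\vp(X_{T_i})\,|\,\cG)=(\psi_i,\vp).
\end{equation}
For $i=0$ this is \eqref{start}. Given $\psi_i$, we work on $\Omega_i$. Shift the filtrations, the noises and the coefficients by $T_i$, and set the coefficients equal to zero after time $T_{i+1}-T_i$. Let $S^i$ be the operator of Proposition \ref{Pmain} for the shifted system. Define
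$$v_t=S^i_{t-T_i}\psi_i\quad\text{for }T_i\le t<T_{i+1},$$
including $t=T$ when $i=\sn$. On $\Omega_{i+1}$ define
$$\psi_{i+1}=(\Theta_{i+1})_\#\,S^i_{T_{i+1}-T_i}\psi_i .$$
Almost surely there is no small mark at time $T_{i+1}$. So Proposition \ref{Pmain}(ii) gives \eqref{ind} for $i+1$, and also
\begin{equation}\label{vt}
(v_t,\vp)=c^{-1}\E_Q(\gamma_t^{-1}\vp(X_t)\,|\,\cG)\quad\text{(a.s.) for each }t .
\end{equation}

By Lemma \ref{Ljump} and Proposition \ref{Pmain}(i), on $\Omega_{i+1}$ we have
$$\E_Q(|\psi_{i+1}|_\X\,|\,\cG_0)\le\varkappa(\fz_{i+1})\,\E_Q(|\psi_i|_\X\,|\,\cG_0).$$
Now $\sum_{i=0}^{\sn}\prod_{l\le i}\varkappa(\fz_l)\le\prod_{l\le\sn}(1+\varkappa(\fz_l))$. By the choice of $c$ and by \eqref{large},
$$\sum_{i\ge0}\E_Q\mathbf 1_{\Omega_i}|\psi_i|_\X\le\E_Q\prod_{l\le\sn,\ \fz_l\in\fZ_0}(1+\varkappa(\fz_l))=\exp\Big(T\int_{\{\bar\eta>1/2\}}\varkappa\,d\nu_0\Big)<\infty .$$
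In particular, the $\psi_i$ are integrable, as the induction requires.

The $i$th piece of $v$, extended by zero, belongs to $\D$ and has norm at most $N\E_Q\mathbf 1_{\Omega_i}|\psi_i|_\X$. Hence $v\in\D$. Moreover, $v$ is continuous wherever $\sN$ has no atom.

\textbf{Step III: averaging over the unobserved noises.} Let $\cH_t\subset\cG_t$ be generated by $\cF^Y_t$ and by those $(T_i,\fz_i)$, $i\le\sn$, for which $\fz_i\in\fZ_1$. The $\sigma$-algebra $\cF^Y_T=\cH_T$ is generated by $\cH_t$ and by increments which are independent of $\cG_t$. So for $\cG_t$-measurable random variables, conditioning on $\cF^Y_T$ is the same as conditioning on $\cH_t$.

Consider the bounded process $v^M$ of \eqref{trunc} as a random element of the Skorokhod space of $\X$-valued paths. Let $\hat v^M$ be its mean with respect to a regular conditional distribution given $\cF^Y_T$. By dominated convergence, $\hat v^M$ is strongly cadlag. For every $\cF^Y_T$-measurable time $\tau$,
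$$\hat v^M_\tau=\E_Q(v^M_\tau\,|\,\cF^Y_T),\qquad\hat v^M_{\tau-}=\E_Q(v^M_{\tau-}\,|\,\cF^Y_T).$$
In particular, $\hat v^M$ is $\cH_t$-adapted. For $\cH_t$-stopping times $\tau$ we have
$$\E_Q|\hat v^M_\tau-\hat v^{M'}_\tau|_\X\le|v^M-v^{M'}|_\D .$$
By \eqref{trunc} and \eqref{max}, $\hat v^M$ converges uniformly in probability to a strongly cadlag process $\hat v$. For each $t$ we have $\hat v_t=\E_Q(v_t\,|\,\cF^Y_T)$ almost surely.

The jumps of $\hat v^M$ are exhausted by countably many $\cF^Y_T$-measurable times $\tau$. Since $N_0$ is independent of $\cF^Y_T$, almost surely it has no atom at such a time. On the event $\{Y_\tau=Y_{\tau-}\}$ the measure $N_1$ has no atom at $\tau$ either. On this event, therefore, $v^M_\tau=v^M_{\tau-}$, and so $\hat v^M_\tau=\hat v^M_{\tau-}$. Thus $\hat v^M$, and with it $\hat v$, is continuous wherever $Y$ is.

\textbf{Step IV: conclusion.} Write $u^R=c\hat v$. The event $\{\sup_{t\le T}|Y_t|\le R\}$ belongs to $\cF^Y_T$, and on it the stopping at $\theta$ has no effect. Define $u=u^R$, where $R=R(\omega)\geq1$ is the least integer for which this event occurs. Then $u$ is strongly cadlag in $\X$, and continuous wherever $Y$ is. By \eqref{vt} and \eqref{bayes}, $(u_t,\vp)=\mu_t(\vp)$ almost surely, for each $t$ and $\vp$. In particular, $u$ is $\cF^Y_t$-adapted.

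Since $\X\subset L_1$, the process $(u_t,1)$ is a cadlag version of the martingale $\E_Q(\gamma_T^{-1}\,|\,\cF^Y_t)$. Its terminal value is strictly positive, so $\inf_{t\le T}(u_t,1)>0$ almost surely. By \eqref{bayes}, the process $\pi_t=u_t/(u_t,1)$ has all the asserted properties. \qed

\begin{remark}
Suppose that \eqref{large} also holds for $(\kappa_1,\bar\xi,\nu_1)$, as it does under the hypotheses of \cite{GG3}. If $\E|\pi_0|_\X<\infty$, we can take $c=1$ above. The resulting bound on $|v|_\D$ does not depend on $R$, and $\E|\pi_t|_\X=\E_Q|u_t|_\X$. Fatou's lemma then gives
$$\sup_{t\le T}\E|\pi_t|_\X\le N\,\E|\pi_0|_\X,$$
where $N$ now depends also on the integrals in \eqref{large} and on their counterparts for $\nu_1$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec7}

In all the examples $Y_0=0$, the density $\pi_0$ is nonrandom, and the coefficients which are not mentioned vanish. In (i)--(iv) we take $\nu_0=\nu_1=0$, so that $Y$ is a Wiener process under $Q$. In these cases $X_t=\Phi_t(X_0)$ and $\gamma_t^{-1}=\Lambda_t(X_0)$, with $\cF^Y_t$-measurable $\Phi_t$ and $\Lambda_t$. By \eqref{bayes}, $\pi_t$ is then a positive multiple of
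$$u_t=(\Lambda_t\pi_0/J_t)\circ\Phi_t^{-1}.$$
Fix $\chi\in C_0^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$.

\emph{Proof of (i) and (ii).} Let $d=d'=1$ and $X_t=X_0$. With the Rademacher functions $e_k$ on $[0,1]$, put
$$B(t,x)=\sum_{k\ge2}c_ke_k(t)\chi\big((x-k^2)/k\big),\qquad0<c_k\le k .$$
The terms have disjoint supports, and all derivatives of $B$ in $x$ of positive order are bounded.

Let $f_k$ be the positive multiple of $\chi(2^k(x-k^2))$ with $|f_k|_{W^m_p}=a_k\le1$. Then $|f_k|_{L_1}\le N2^{-k(m+1-1/p)}$, which is summable for $1<p\le\infty$. So we can take $\pi_0=C\sum_{k\ge2}f_k$, with a normalising constant $C$. Then
$$u_1=C\sum_{k\ge2}L_kf_k,\qquad L_k=\exp(c_kG_k-c_k^2/2),\qquad G_k=\int_0^1e_k\,dY .$$
Under $Q$ the $G_k$ are independent standard normal variables.

For (i), take $p=\infty$ and $a_k=c_k=1$. Then $B$ is bounded and $\pi_0\in W^m_\infty$, while $\sup_kL_k=\infty$ almost surely.

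For (ii), take $a_k=1/k$ and $c_k=\sqrt{2\log k}$. Then $\sum a_k^q<\infty$ for all $q>1$, whereas
$$Q(a_kL_k>1)=Q\big(G_k>\sqrt{2\log k}\big)\ge\frac1{Nk\sqrt{\log k}} .$$
By the Borel--Cantelli lemma, almost surely $a_kL_k>1$ for infinitely many $k$. Hence $|u_1|^p_{W^m_p}=C^p\sum_k(a_kL_k)^p=\infty$.

\emph{Proof of (iii).} Let $d=2$, $d'=1$ and $\rho(x)=(0,x_1)^*$.

For $m\ge1$ take $B=\sin x_1$. Then
$$u_t(x)=e^{Y_t\sin x_1-(t/2)\sin^2x_1}\,\pi_0\big(x_1,\,x_2-x_1(Y_t-t\sin x_1)\big).$$
Differentiating in $x_1$, we see that for $t>0$ and $\pi_0\in W^1_p$, the inclusion $u_t\in W^1_p$ forces $x_1\cos x_1\,D_2\pi_0\in L_p$. This fails for
$$\pi_0=C\sum_{k\ge1}2^{-k}\chi(x_1-2^{k+1}\pi)\chi(x_2),$$
although this density belongs to every $A^m_p$.

For $m=0$ and $p>1$ take $B=\chi(y)\sin(x_2-x_1y)$ and $\pi_0=C(1+|x|^2)^{-2}$. (Unlike the previous one, this $B$ is not globally Lipschitz in $y$.) Then $\Phi_t(x)=(x_1,z_t(x)+x_1Y_t)$, where
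$$\dot z_t=-x_1\chi(Y_t)\sin z_t,\qquad z_0=x_2 .$$
The function $z$ is monotone in $t$ and stays in an interval of length $\pi$. Put $M_t=\int_0^t\chi(Y_s)\,dY_s$. Integration by parts in $\int_0^t\sin z_s\,dM_s$ gives
$$|\log\Lambda_t(x)|\le(1+\pi)\sup_{s\le t}|M_s|+t/2\quad\text{for all }x .$$
If $x_1>0$ and $|x_2|\le1$, then $|z_s|\le1$ for all $s$, and so
$$J_t(x)=\exp\Big(-x_1\int_0^t\chi(Y_s)\cos z_s\,ds\Big)\le\exp\Big(-\frac{x_1}2\int_0^t\chi(Y_s)\,ds\Big).$$
The last integral is positive for $t>0$. Hence, almost surely,
$$|u_t|^p_{L_p}=\int(\Lambda_t\pi_0)^pJ_t^{1-p}\,dx=\infty .$$

\emph{Proof of (iv).} Let $d=1$. Choose $g\in C^m$, supported in $(0,1)$, with $|g'|\le1/2$, such that $g^{(m)}$ is H\"older continuous of every order less than one but is not absolutely continuous. Put $\Phi_t(x)=x+tg(x)$ and $b(t,\cdot)=g\circ\Phi_t^{-1}$. Then $b$ has the stated regularity, and $X_t=\Phi_t(X_0)$.

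Let $\pi_0\in C_0^\infty$ be equal to a constant $C>0$ on $[0,1]$. Then $\pi_t=C(\Phi_t^{-1})'$ on $(0,1)$. If $\pi_t\in W^m_p$ for some $t>0$, then $\Phi_t^{-1}\in W^{m+1}_1(0,1)$. As $\Phi_t$ is a $C^m$-diffeomorphism, this gives $\Phi_t\in W^{m+1}_1(0,1)$, contrary to the choice of $g$.

\emph{Proof of (v).} In this model $\nu_1$ is a unit point mass and $b=\xi=\Theta(x)-x$. Between the first and the second jump, the conditional law of the signal is the image of $\pi_0\,dx$ under $\Theta$. By hypothesis, therefore, $\Theta_\#$ maps $L_1\cap L_p$ into itself. It is bounded on this space by the closed graph theorem.

Let $A$ be a Borel set, and let $E\subset\Theta^{-1}(A)$ be a Borel set with $0<|E|\le1$. Then
$$|E|=\int_A\Theta_\#\mathbf 1_E\,dy\le N|A|^{1-1/p}|E|^{1/p}.$$
Thus $|E|\le\kappa|A|$ with $\kappa=N^{p/(p-1)}$. This proves \eqref{compress} when $\kappa|A|<1$. Every Borel set is a countable disjoint union of such sets, so \eqref{compress} holds in general. \qed

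\end{document}
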